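# Thermal precondensation in gauge-fermion theories at any flavour number

Claude

*Autonomous unpublished manuscript*

**Abstract.** A system precondenses if it orders on intermediate length scales but not macroscopically. In gauge-fermion theories in the chiral limit, this has been found numerically with the functional renormalisation group for $N_c=3$ and $N_f=2,3,4$. We derive it for all $N_c$ and $N_f$ from the flow of the full chiral potential. The proof holds at any coupling, and uses the gauge sector only through sign conditions and infrared bounds. It also gives the profile of the condensate, whose square grows like $N_f^2$. At weak Yukawa coupling we obtain the precondensation window in closed form. It increases strictly with $N_f$, opens with a power $5/4$ and diverges at a finite flavour number. This result includes the axially symmetric theory and does not depend on the order of the transition.

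## I. Introduction

Above a thermal phase transition, order may form on short distances and be destroyed by fluctuations of longer wavelength. In the functional renormalisation group (fRG), the effective potential then has a non-trivial minimum over a finite range of cutoff scales only. This is called precondensation.

The phenomenon has been studied in cold atoms [1], Dirac materials [2] and two-colour QCD [3], and it is visible in quark-meson flows [4]. A related proposal is a chiral pseudogap phase generated by phase fluctuations [5, 6].

Pastor-Gutiérrez, Pawlowski and Sattler [7] found precondensation in QCD-like theories in the chiral limit. They solved the coupled flows numerically for $N_c=3$ and $N_f=2,3,4$. The window between the critical temperature $T_{\rm crit}$ and the precondensation temperature $T_{\rm pre}$ widened over these three cases. They attributed this to the pion multiplicity, and anticipated a mild further enhancement from the $\eta$ and $a$ modes, which they omitted. These modes have since been included in a many-flavour study of the vacuum [8]. To our knowledge, the thermal results have not been extended or derived analytically.

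In this work we prove two results. Theorem 1 shows that precondensation precedes the chiral transition for every $N_c$ and $N_f$, at any coupling. It also determines the condensate near the transition with a relative error of order $1/N_f$ at distances well below the domain size. Theorem 2 gives $T_{\rm pre}/T_{\rm crit}$ for all $N_f$ at weak Yukawa coupling, with and without the $(\eta-a)$ modes.

Both theorems concern truncated flow equations with the full field dependence of the potential, as used in [7]. We assume that these flows have a regular solution. The growth of the condensate with $N_f$ is established at any coupling, but that of the temperature window only at weak coupling.

## II. Thermal precondensation

### A. Scales and regimes

Let $V_k$ be the chiral potential at the cutoff scale $k\le\Lambda$. It depends on the renormalised meson field $\phi$, with wave function $Z_k$ and $Z_\Lambda=1$. The condensate $\sigma_0(k)$ is the smallest value of $|\phi|$ among the global minima of $V_k$. As in [7], we read $r=1/k$ as a length. The macroscopic condensate and the domain size are

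$$
\bar\sigma^2=\liminf_{k\to0}\frac{\sigma_0^2(k)}{Z_k},\qquad \xi=\sup\{1/k:\ \sigma_0(k)\neq0\}. \tag{1}
$$

We set $\xi=0$ if no condensate forms. There are three regimes:

1. order on all large scales, $\xi=\infty$;
2. precondensation, $0<\xi<\infty$;
3. the symmetric regime, $\xi=0$.

We work in a compact interval $I$ of positive temperatures, and define

$$
T_{\rm crit}=\sup\{T\in I:\xi=\infty\},\qquad T_{\rm pre}=\sup\{T\in I:\xi>0\}. \tag{2}
$$

The proofs below give the same relations between these temperatures if $T_{\rm crit}$ is defined by $\bar\sigma>0$ instead.

### B. Flow of the chiral potential

We use the flow equation [9] with emergent composites [10–12]. In the $(\sigma-\pi)$ truncation of [7] there are $N=N_f^2$ mesons. Wave functions and Yukawa couplings may depend on momentum, but not on the argument $\rho=\phi^2/2$ of the potential. The potential obeys

$$
k\partial_kV_k=\eta_k\rho V_k'+(N-1)\,\mathcal B_k(V_k')+\mathcal B_k(V_k'+2\rho V_k'')-\mathcal F_k(\rho), \tag{3}
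$$

where $\eta_k=-k\partial_k\ln Z_k$. The meson and quark loops are

$$
\mathcal B_k(m^2)=\frac12\int_q\frac{\dot R_B}{P_B+m^2},\qquad
\mathcal F_k(\rho)=2N_f\sum_{\rm colours}\int_q\frac{\dot R_F}{P_F+2g_k^2\rho}. \tag{4}
$$

Here $\int_q=T\sum_n\int d^3q/(2\pi)^3$. The $P_{B,F}$ are the regulated kinetic terms, $\dot R_{B,F}$ are the regulator insertions, and $g_k|\phi|$ is the quark mass.

It is convenient to use variables adapted to dimensional reduction. With a reference scale $k_0$, let

$$
s=\ln\frac{k_0}{k},\qquad z=\frac{\rho}{Tk},\qquad v=\frac{V_k}{Tk^3},\qquad f=\frac{\mathcal F_k}{Tk^3}.
$$

Primes on these functions denote $z$-derivatives. We write $U=v'$, $W=v''$ and $M=U+2zW$, and introduce the threshold functions

$$
\ell_j(U)=\frac{k^{2j-5}}{2T}\int_q\frac{\dot R_B}{(P_B+k^2U)^j}\equiv\int\frac{d\mu_k(p)}{(p+U)^j},\qquad p=\frac{P_B}{k^2}. \tag{5}
$$

Then (3) and its derivative read

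$$
\partial_sv=3v-(1+\eta)zU-(N-1)\ell_1(U)-\ell_1(M)+f, \tag{6}
$$

$$
\partial_sU=(2-\eta)U-(1+\eta)zW+(N-1)\ell_2(U)W+\ell_2(M)M'+f'. \tag{7}
$$

## III. Precondensation in gauge-fermion theories

### A. Input from the gauge sector

The gauge dynamics enters (3) only through its coefficients. On a solution of the coupled system, these are given functions of $k$ and $T$. A statement that holds for arbitrary coefficients therefore includes all back-reaction. We make three assumptions on $I$.

**(A1) Signs.** For all $k$, we have $\mathcal B_k'\le0$ and $\mathcal F_k'<0<\mathcal F_k''$.

**(A2) Infrared bounds.** There are $k_0$ and $A\geq1$ such that, for $k\le k_0$,

$$
\dot R_B\ge0,\qquad P_B\geq k^2,\qquad |\eta_k|\le\tfrac14,\qquad \ell_1(0)\le A,\qquad \ell_2(0)\ge 1/A .
$$

Moreover, $\varepsilon\equiv|f'(0)|=|\mathcal F_k'(0)|/k^2\to0$ as $k\to0$, uniformly in $T$.

**(A3) Regularity.** The initial potential is $m_\Lambda^2\rho+\frac12\lambda_\Lambda\rho^2$, with either $\lambda_\Lambda>0$, or $\lambda_\Lambda=0$ and $m_\Lambda^2>0$. For $k>0$ the coefficients, $V_k$, $\partial_kV_k$ and their $\rho$-derivatives are continuous in $(k,\rho,T)$. The squared meson masses stay above the pole of $\mathcal B_k$. As $\rho\to\infty$ they approach those of $V_\Lambda(\rho/Z_k)$, locally uniformly in $(k,T)$.

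At vanishing density, (A1) follows from (4) for positive regulator insertions. A Polyakov-loop background is allowed, since it shifts the quark frequencies by real amounts.

Condition (A2) expresses dimensional reduction with a moderate anomalous dimension. For flat spatial regulators [13], $k\ll T$, and without anomalous dimensions or background,

$$
\ell_j(U)\simeq\frac{1}{6\pi^2(1+U)^{j}},\qquad \varepsilon\simeq\frac{N_cN_f\,g_k^2\,k^3}{36\pi^2T^3}. \tag{8}
$$

In (A3), the case $\lambda_\Lambda=0$ describes purely emergent mesons. No coupling is assumed to be small.

### B. Precondensation at any coupling

Without meson loops, the curvature at the origin cannot return to positive values once it is negative, and $T_{\rm pre}=T_{\rm crit}$. The meson loops act in the opposite direction [7], with a strength proportional to $V_k''$. The central step is to show that this coupling cannot become too small.

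**Lemma 1.** Under (A1)–(A3) there is $k_1>0$ such that, for all $k\le k_1$ and $T\in I$, we have $W>0$ everywhere and

$$
W\ \ge\ w\equiv\frac{3}{512\,A\,(N+27)}\qquad\text{wherever }|U|\le\tfrac14 . \tag{9}
$$

The proof is given in Appendix A. The bound has no memory of the strongly coupled part of the flow, which only affects $k_1$.

**Theorem 1.** Let $N_c$ and $N_f$ be arbitrary. Assume (A1)–(A3), with $T_{\rm crit}$ in the interior of $I$. Then, for sufficiently small $k_1>0$:

**(a)** All temperatures in an interval directly above $T_{\rm crit}$ show precondensation. In particular $T_{\rm pre}>T_{\rm crit}$. Moreover, $\xi\to\infty$ as $T\downarrow T_{\rm crit}$.

**(b)** For $1/\xi<k\le k_1$ the condensate is non-zero, and

$$
\sigma_0^2(k)=Z_k\bar\sigma^2+2N_f^2\,T\int_{1/\xi}^{k}dk'\,\frac{Z_k}{Z_{k'}}\,\ell_{2,k'}(0)+O(N_fTk). \tag{10}
$$

The constant in the error term depends only on $A$.

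**(c)** At $T_{\rm crit}$,

$$
\limsup_{k\to0}\frac{\sigma_0^2(k)}{2Tk\,\ell_2(0)}\ \ge\ \frac{N_f^2}{3}. \tag{11}
$$

*Proof of (a).* Let $u(s)=U(s,0)$. Since $W>0$, a condensate exists exactly when $u<0$. At $z=0$, equation (7) becomes

$$
\dot u=(2-\eta)u+(N+2)\,\ell_2(u)\,W(s,0)-\varepsilon . \tag{12}
$$

For $|u|\le\frac14$ we have $\ell_2(u)\ge16/(25A)$. By (9) and $(N+2)/(N+27)\geq 3/28$, the meson term is then at least $5c$, where $c=8\times10^{-5}A^{-2}$. Decrease $k_1$ until $\varepsilon\le\min\{c,1/(4N_f)\}$ for $k\le k_1$.

For $-c\le u\le\frac14$ this gives $\dot u\ge-\frac94c+5c-c$. For $u>\frac14$ it gives $\dot u\geq\frac7{16}-c$. Hence

$$
u\ge-c\quad\Longrightarrow\quad\dot u>c\qquad(k\le k_1). \tag{13}
$$

There are therefore two possibilities. If $u\geq-c$ at some $k\le k_1$, then $u$ becomes and stays positive, and $\xi<\infty$. Otherwise $u<-c$ for all $k\le k_1$, and $\xi=\infty$.

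The first case is equivalent to $u>0$ at some $k\le k_1$, which is an open condition in $T$. Thus $T_{\rm crit}$ belongs to the second case. Now fix any $k\le k_1$. By continuity, $u<0$ at this scale for all $T$ slightly above $T_{\rm crit}$. At these temperatures $1/k\le\xi<\infty$. ∎

Parts (b) and (c) are proved in Appendix B. With (8), the profile in the precondensation regime takes the form

$$
\sigma_0^2(r)\simeq\frac{N_f^2\,T}{3\pi^2}\left(\frac1r-\frac1\xi\right)+O\!\left(\frac{N_fT}{r}\right),\qquad \frac1{k_1}\le r<\xi . \tag{14}
$$

The leading term has the linear running known from the scalar $O(N)$ model at $N=\infty$ [14]. Equation (10) controls the corrections from finite $N$, from the quarks and from the gauge sector.

We have not optimised the error constant, so (10) is informative mainly at large $N_f$. The explicit bound (11) shows the $N_f^2$ enhancement at every flavour number. The theorem also covers $N=1$, where (3) contains no pion. Goldstone bosons thus enhance precondensation, but a critical radial mode is enough to produce it.

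### C. Many-flavour scaling

Unlike the profile (10), the width of the window depends on the flow at $k\sim T$. We determine it when the gauge fields have decoupled at $\Lambda$ and the Yukawa coupling $g$ is small. We use flat spatial regulators, constant $g$ and $Z_k=1$, and treat two meson contents.

- **Maximal axial breaking.** There are $N=N_f^2$ mesons, and the squared quark mass matrix is $\mathcal M^2=2g^2\rho\,\mathbb 1$.
- **Axial symmetry.** All $N=2N_f^2$ mesons form a complex matrix $\Phi$, with $\rho={\rm tr}\,\Phi^\dagger\Phi$ and $\mathcal M^2=2g^2N_f\Phi^\dagger\Phi$.

Let $H$ be the Hessian of $V_k$ with respect to $\phi$. In both cases

$$
\partial_kV_k=\frac{Tk^4}{6\pi^2}\sum_n\left[{\rm tr}\,\frac1{\omega_n^2+k^2+H}-4N_c\,{\rm tr}\,\frac1{\nu_n^2+k^2+\mathcal M^2}\right], \tag{15}
$$

with $\omega_n=2n\pi T$ and $\nu_n=(2n+1)\pi T$. The quartic part of $V_\Lambda$ is $g^2Q$, where

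$$
Q=\tfrac12\lambda_1\rho^2+\tfrac12\lambda_2N_f\,{\rm tr}(\Phi^\dagger\Phi)^2,\qquad\lambda_1>0,\quad\lambda_2\ge0 .
$$

In the first case $\lambda_2=0$. The tree-level mass ratios in the broken phase are $m_\sigma^2/m_q^2=\lambda_1+\lambda_2$ and $m_a^2/m_q^2=\lambda_2$.

The Laplacian in field space gives $\Delta Q=[(N+2)\lambda_1+4N_f^2\lambda_2]\rho$. Writing this as $8N_cN_f\,x\,\rho$, we have

$$
x=\begin{cases}\dfrac{(N_f^2+2)\,m_\sigma^2}{8N_cN_f\,m_q^2}&\text{(maximal axial breaking)},\\[3ex]
\dfrac{(N_f^2+1)\,m_\sigma^2+(N_f^2-1)\,m_a^2}{4N_cN_f\,m_q^2}&\text{(axial symmetry)}.\end{cases} \tag{16}
$$

The second combination also appears in the vacuum flow of [8]. Next, define

$$
J_B(y)=\int_0^y t\coth t\,dt-\frac{y^2}{3}\coth y,\qquad
J_F(y)=\int_0^y t\tanh t\,dt-\frac{y^2}{3}\tanh y,
$$

$$
\theta(x,y)=\frac{24}{\pi^2}\,\frac{xJ_B(y)-J_F(y)}{1+2x}. \tag{17}
$$

At order $g^2$, and up to a constant, (15) is solved by $g^2(\hat m_k^2\rho+Q)$ with

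$$
\hat m_k^2=\frac{N_cN_f(1+2x)}{6}\Big\{T^2\big[1-\theta(x,k/2T)\big]-T_0^2\Big\}. \tag{18}
$$

Here $T_0$ sets the scale, and $k=0$ reproduces the usual one-loop thermal mass [15]. We take this expression at $k=\Lambda$ as the initial condition. Its $T$-dependence is exponentially small in $\Lambda/T$, and accounts for the thermal modes above $\Lambda$ [16].

The shape of $\theta$ follows from

$$
\frac{J_F'(y)}{J_B'(y)}=\tanh^2y\;\frac{\sinh2y-2y}{\sinh2y+2y}. \tag{19}
$$

This ratio increases strictly from $0$ to $1$. For $0<x<1$, the function $\theta$ therefore has a single maximum $\Theta(x)=\theta(x,y_*)>0$, where $y_*$ is the point at which (19) equals $x$. Moreover,

$$
\partial_x\theta=\frac{24}{\pi^2}\,\frac{J_B+2J_F}{(1+2x)^2}>0. \tag{20}
$$

At large $y$ we have $J_B\simeq y^2/6+\pi^2/12$ and $J_F\simeq y^2/6-\pi^2/24$, so $\sup_y\theta(1,y)=1$. Hence $\Theta$ increases strictly from $0$ to $1$ on $0<x<1$.

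The expansion in $g$ fails in the infrared near the transition, so (18) alone does not locate $T_{\rm crit}$. The next result controls the full flow down to $k=0$.

**Theorem 2.** Let $0<x<1$ and $T_1=T_0/\sqrt{1-\Theta(x)}$. Let $T_0$ and $T_1$ lie in the interior of $I$, with $\Lambda>2y_*T_1$. Consider a smooth solution of (15), even in $\phi$, with $H>-k^2$ and with $H_k-H_\Lambda$ bounded on compact intervals of $k>0$. As $g\to0$, for either meson content, $T_{\rm crit}=T_0+O(g^{1/2})$ and

$$
\frac{T_{\rm pre}}{T_{\rm crit}}=\frac{1}{\sqrt{1-\Theta(x)}}+O(g^{1/2}). \tag{21}
$$

At fixed $r$ and $T$, a condensate is present for small $g$ if

$$
\theta\!\left(x,\frac1{2rT}\right)>1-\frac{T_0^2}{T^2}, \tag{22}
$$

and absent if the reverse strict inequality holds.

The proof is given in Appendix C. We list the consequences for $g\to0$, at fixed $N_c$ and fixed mass ratios.

**(i) Growth with $N_f$.** Both expressions in (16) increase with $N_f\geq2$, so the window increases strictly. By (20), the whole region (22) expands in the plane of $rT$ and $T/T_{\rm crit}$. The domain size grows, and the condensate sets in at shorter distances.

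**(ii) Onset.** For small $y$ we have $J_B\simeq2y/3$ and $J_F\simeq2y^5/45$. Thus $y_*\simeq(3x)^{1/4}$ and

$$
\frac{T_{\rm pre}-T_{\rm crit}}{T_{\rm crit}}\simeq\frac{32\cdot3^{1/4}}{5\pi^2}\,x^{5/4}\qquad(x\to0). \tag{23}
$$

For $1\ll N_f\ll N_c$, the window scales like $(N_f/N_c)^{5/4}$.

**(iii) Divergence.** The ratio (21) diverges as $x\to1$, with $\Lambda$ increased accordingly. At this point the $k^2$ terms of the quark and meson loops cancel, which is Veltman's condition [17]. For $x\geq1$, equation (18) is negative at all $k\gg T$, and the condensate extends up to the ultraviolet cutoff. For example, $N_c=3$ and $m_\sigma=2m_q$ with maximal axial breaking give $x=(N_f^2+2)/(6N_f)$. This exceeds one for $N_f\geq6$.

**(iv) Axial modes.** At fixed $m_\sigma/m_q$, the $(\eta-a)$ modes multiply $x$ by at least $5/3$ for $N_f\geq2$. The factor tends to $2(1+m_a^2/m_\sigma^2)$ at large $N_f$. This confirms the sign of the effect anticipated in [7]. At weak coupling the effect is large, because the $a$ modes are light compared with the relevant scale $2y_*T$. The axially symmetric theory may have a fluctuation-induced first-order transition [18], and the theorem holds in that case too.

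The value of $T_{\rm pre}$ depends on the coarse graining. If the quarks are cut off at $\kappa k$, then $J_F(y)$ becomes $J_F(\kappa y)$, and (23) acquires a factor $\kappa^{-5/4}$. The position of the divergence also depends on $\kappa$. The limit of $T_{\rm crit}$, the monotonicity (20) and the exponent $5/4$ do not.

## IV. Conclusions

We have shown that precondensation follows from the structure of the flow of the chiral potential. The thermal gap suppresses the quark loop in the infrared, while the dimensionless meson self-coupling is bounded from below. Under (A1)–(A3), the window found in [7] for three theories is therefore open for all $N_c$ and $N_f$ with a thermal chiral transition. Near the transition, the squared condensate grows like $N_f^2T/r$.

At weak Yukawa coupling the window is an explicit increasing function of the single parameter (16), with or without axial symmetry. Its monotonicity at strong coupling remains open. So does the extension to field-dependent wave functions and Yukawa couplings.

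## Appendix A: Lower bound on the meson self-coupling

We use the first-contact argument for parabolic equations [19]. Suppose that a function $Y(s,z)$ is positive initially and at large $z$. At its first zero,

$$
\partial_sY\le0,\qquad Y'\geq0,\qquad zY'=0,\qquad zY''\ge0. \tag{24}
$$

This includes a zero at $z=0$. Differentiating (7), and using $M'=3W+2zW'$, gives

$$
\begin{aligned}
\partial_sW={}&(1-2\eta)W-(1+\eta)zW'+(N-1)\big[\ell_2(U)W'-2\ell_3(U)W^2\big]\\
&+\ell_2(M)(5W'+2zW'')-2\ell_3(M)M'^2+f''.
\end{aligned} \tag{25}
$$

### 1. Positivity

On a finite interval of $s$ starting at $k=\Lambda$, take $Y=W+d$ with $0<d=d_0e^{Ks}\le1$. By (A3), $Y$ is positive initially and at large $z$, and $\eta$ and $\ell_3$ are bounded.

At a first zero, (24), (25) and (A1) give $\partial_sY\geq(K-C)d$, with $C$ independent of $K$ and $d_0$. This is a contradiction for $K>C$. Letting $d_0\to0$ yields $W\geq0$.

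A zero of $W$ at $k<\Lambda$ would be a minimum, so (24) would apply to $W$. But (25) would then give $\partial_sW\geq f''>0$. Hence $W>0$, and $M\geq U$.

### 2. Uniform bound

By (A2), $Z_kk^2\to0$. We may therefore decrease $k_0<\Lambda$ until, for all $s\geq0$, we have $\varepsilon\le1/32$ and $U>1$ at large $z$. Set

$$
Y=W-a(s)\,\psi(U),\qquad\psi=\tfrac14-U^2,\qquad a=\min\{a_0e^{s/8},a_*\},\qquad a_*=\frac1{32A(N+27)}.
$$

Then $Y>0$ wherever $|U|\geq\frac12$. At $s=0$ the set of $(z,T)$ with $|U|\le\frac12$ is compact, and $W>0$ on it. So $Y>0$ initially for a small $a_0$ that is independent of $T$.

At a first zero we have $|U|<\frac12$, $W=a\psi$ and $M'=a[3\psi+(M-U)\psi']$, where $\psi'=-2U$. Combining (7) and (25) gives

$$
\begin{aligned}
\partial_sY={}&\big[(N-1)\ell_2(U)+5\ell_2(M)-(1+\eta)z\big]Y'+2z\ell_2(M)Y''+f''\\
&+a\big[(1-2\eta)\psi-(2-\eta)U\psi'-\psi'f'\big]-\dot a\psi-a^2\mathcal R,
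\end{aligned} \tag{26}
$$

where $\dot a$ is the left derivative and

$$
\mathcal R=2(N-1)\ell_3(U)\psi^2-\ell_2(M)\,\psi\,\big[2\psi'-2(M-U)\big]+2\ell_3(M)\big[3\psi+(M-U)\psi'\big]^2 .
$$

The first line of (26) is non-negative by (24). In the second line,

$$
(1-2\eta)\psi-(2-\eta)U\psi'=\frac{1-2\eta}4+3U^2\geq\frac18,\qquad|\psi'f'|\le\frac1{32},\qquad\dot a\psi\le\frac a{32}.
$$

To bound $\mathcal R$, recall that $\mu_k$ is a positive measure on $p\geq1$. Thus $p+M\geq p+U\geq p/2$ and $0\le M-U\le p+M$. Together with $\psi\le\frac14$ and $|\psi'|\le1$, this bounds the three terms of $\mathcal R$ by $(N-1)A$, $3A$ and $25A$.

Hence $a\mathcal R\le1/32$ and $\partial_sY\geq a/32>0$, which contradicts (24). So $Y>0$ for all $s\geq0$. Once $a=a_*$, the inequality $\psi\geq3/16$ for $|U|\le\frac14$ gives (9). ∎

## Appendix B: Profile of the condensate

### 1. Proof of Theorem 1(b)

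By (13), $u<0$ throughout $1/\xi<k\le k_1$. The flow of the minimum involves $v'''$, for which we have no bound. We avoid it by averaging over nearby points.

Let $\delta=1/(4N_f)$. For $0\le\alpha\le\delta$, define $z_\alpha$ by $U(z_\alpha)=\alpha$, so that $\sigma_0^2=2Tkz_0$. Set

$$
\zeta=\frac1\delta\int_0^\delta z_\alpha\,d\alpha=z_\delta-\frac{v(z_\delta)-v(z_0)}\delta .
$$

By Lemma 1, $z_0\le\zeta\le z_\delta\le z_0+\delta/w$, and $\delta/w=O(N_f)$. In $\dot\zeta$ the terms with $\dot z_\delta$ and $\dot z_0$ drop out, because $v'(z_\alpha)=\alpha$. With $M_\alpha=M(z_\alpha)$, equation (6) gives

$$
\begin{aligned}
\dot\zeta={}&(1+\eta)\zeta+(N-1)\frac{\ell_1(\delta)-\ell_1(0)}\delta\\
&-(2-\eta)(z_\delta-\zeta)+\frac{\ell_1(M_\delta)-\ell_1(M_0)}\delta-\frac{f(z_\delta)-f(z_0)}\delta .
\end{aligned}
$$

The first difference quotient lies within $A\delta$ of $-\ell_2(0)$. Since $M_\alpha\geq0$ and $\varepsilon\le\delta$, the three terms in the second line are bounded in modulus by $9\delta/(4w)$, $A/\delta$ and $\delta/w$. Therefore

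$$
\frac{d}{ds}\frac{k\zeta}{Z_k}=\frac k{Z_k}\Big[-N_f^2\,\ell_2(0)+O(N_f)\Big]. \tag{27}
$$

We integrate from $k$ to $1/\xi$, using $Z_k/Z_{k'}\le(k/k')^{1/4}$.

If $\xi<\infty$, then $\bar\sigma=0$, and at the endpoint $z_0=0$ and $\zeta=O(N_f)$. If $\xi=\infty$, the right-hand side of (27) is integrable. Then $k\zeta/Z_k$ converges, and its limit is $\bar\sigma^2/(2T)$. Both cases give (10). ∎

### 2. Proof of Theorem 1(c)

At $T_{\rm crit}$ we have $u<-c$ for all $k\le k_1$. Since $W>0$, the depth $D=v(0)-v(z_0)$ satisfies $0\le D\le|u|z_0$. From (6),

$$
\dot D=3D-N\ell_1(u)+(N-1)\ell_1(0)+\ell_1(M_0)+f(0)-f(z_0).
$$

The function $\ell_1$ is decreasing and convex. Hence $\ell_1(M_0)\le\ell_1(0)$ and $\ell_1(u)\geq\ell_1(0)+\ell_2(0)|u|$, so that

$$
\dot D\le-|u|\,\big[N\ell_2(0)-3z_0\big]+\varepsilon z_0 .
$$

Suppose that $3z_0\le\beta N\ell_2(0)$ for all large $s$, with $\beta<1$. Then $\dot D\le-c(1-\beta)N/A+o(1)$, and $D$ eventually becomes negative. This contradiction proves (11). ∎

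## Appendix C: The flow at weak coupling

Constants $C$ below are independent of $g$, $k$, $\phi$ and $T\in I$. We set $\tau=-k$, $p_n=\omega_n^2+k^2$ and $G=(p_n+H)^{-1}$, and abbreviate

$$
\langle\,\cdot\,\rangle=\frac{Tk^4}{6\pi^2}\sum_n{\rm tr}(\,\cdot\,).
$$

A subscript $e$ denotes the derivative along a unit vector $e$ in field space. Equation (15) reads $\partial_\tau V=-\langle G\rangle+F$, where $F$ is the quark term. Hence

$$
\partial_\tau V_{ee}=\big\langle G^2\,(H_{ee}-2H_eGH_e)\big\rangle+F_{ee}. \tag{28}
$$

The Matsubara sums at zero mass are, with $y=k/2T$,

$$
b_B\equiv\frac{Tk^4}{6\pi^2}\sum_n\frac1{p_n^2}=\frac{T J_B'(y)}{4\pi^2},\qquad
b_F\equiv\frac{Tk^4}{6\pi^2}\sum_n\frac1{(\nu_n^2+k^2)^2}=\frac{T J_F'(y)}{4\pi^2}.
$$

Both are bounded, and (18) satisfies $\partial_\tau\hat m_k^2=8N_cN_f(xb_B-b_F)$.

Each summand of $F$ is even in $\phi$. Up to a factor, it is $(p+g^2\phi^2)^{-1}$ or ${\rm tr}(p+\Sigma^2)^{-1}$, where $p=\nu_n^2+k^2$ and $\Sigma$ is Hermitian and linear in $g\phi$. Its $j$-th derivatives are bounded by $Cg^jp^{-1-j/2}$. In the first case this follows by scaling, and in the second from the resolvents $(\sqrt p\pm i\Sigma)^{-1}$. Thus

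$$
0\le F\le Ck^4,\qquad|F_{ee}|\le Cg^2k^4,\qquad|F_{ee}+8N_cN_fg^2b_F|\le Cg^4\rho . \tag{29}
$$

### 1. Scales $k\geq k_g$

Define the comparison polynomials

$$
P^\pm=g^2\Big[\hat m_k^2\rho+Q\pm d_k\big(\rho+\tfrac12\rho^2\big)\Big],\qquad d_k=\frac{C_1g^2}{k}\exp\big[C_2(\Lambda-k)\big],
$$

with Hessians $H^\pm$. Let $k_g=Kg$, where $K^2=2(1+\sup|\hat m_k^2|)$.

For $k\geq k_g$ we have $d_k=O(g)$, so we may assume $d_k\le\min\{1,\lambda_1\}$. Since ${\rm tr}(\Phi^\dagger\Phi)^2$ is convex, this gives $H^-\geq g^2(\hat m_k^2-d_k)\geq-k^2/2$. We claim that, for suitable $C_1$ and $C_2$,

$$
H^-<H<H^+\qquad(k_g\le k\le\Lambda). \tag{30}
$$

This holds at $k=\Lambda$ and at large fields. Suppose it first fails at some $k$ and $\phi$, in the direction $e$. The non-strict inequalities still hold there, so $H\geq-k^2/2$ and $\|H\|\le Cg^2(1+\rho)$.

*Upper contact.* The function $V_{ee}-P^+_{ee}$ has a maximum in $\phi$. Hence $H_{ee}-2H_eGH_e\le H^+_{ee}$ as matrices.

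*Lower contact.* Here the term $-2H_eGH_e$ has the unfavourable sign. We absorb it with an idea familiar from proofs that parabolic equations preserve convexity [20].

The matrix $X=H-H^-$ is non-negative everywhere, and $Xe=0$ at the contact. For vectors $a,b$, expand $(e+tb)^TX(\phi+ta)(e+tb)\geq0$ to second order in $t$. The derivatives of a Hessian are totally symmetric, so

$$
a^TX_{ee}a+4b^TX_ea+2b^TXb\geq0 .
$$

Choose $b=-GH_ea$, and write $G^{-1}=X+E$ with $E=p_n+H^-\geq p_n/2$. Completing the square in $E$ gives

$$
\begin{aligned}
-2a^TH_eGH_ea&=4b^T(X_e+H_e^-)a+2b^T(X+E)b\\
&\geq-a^TX_{ee}a-2a^TH^-_eE^{-1}H_e^-a .
\end{aligned}
$$

Therefore

$$
H_{ee}-2H_eGH_e\ \geq\ H^-_{ee}-2H_e^-E^{-1}H_e^- . \tag{31}
$$

*Conclusion.* We insert these matrix inequalities into (28), and use

$$
\|G^2-p_n^{-2}\|\le\frac{16\|H\|}{p_n^3},\qquad\|H^\pm_{ee}\|\le Cg^2,\qquad\|H^-_e\|^2\le Cg^4\rho,\qquad\langle p_n^{-3}\rangle\le\frac C{k^2}.
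$$

We also have ${\rm tr}\,H^\pm_{ee}=g^2[8N_cN_fx\pm(N+2)d_k]$. By (29), the one-loop terms cancel against $\partial_\tau\hat m_k^2$. At either contact, what remains is

$$
\pm\partial_\tau(P^\pm-V)_{ee}\geq g^2(1+\rho)\left[\partial_\tau d_k-(N+2)b_Bd_k-\frac{Cg^2}{k^2}\right].
$$

The constant $C$ is independent of $C_1$ and $C_2$, because $d_k\le1$. For $C_1>C$ and $C_2\geq(N+2)\sup b_B$, the right-hand side is positive. At a first contact the left-hand side is non-positive. This proves (30).

If $\hat m_k^2>d_k$, then $V_k$ is even and strictly convex, so $\sigma_0=0$. If $\hat m_k^2<-d_k$, the origin is a local maximum, so $\sigma_0\neq0$. This proves (22).

### 2. Scales $k\le k_g$, symmetric side

Note that $\hat m^2_{k_g}=\hat m_0^2+O(g)$. If $\hat m_0^2\geq Lg$ with a large constant $L$, then (30) gives $H\geq g^3$ at $k_g$.

We repeat the lower-contact argument with

$$
P^-=\big[\tfrac12g^3-C_3g^2(k_g^5-k^5)\big]\rho .
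$$

The right-hand side of (31) now vanishes. By (29), $\partial_\tau(V-P^-)_{ee}\geq(5C_3-C)g^2k^4$, which is positive for large $C_3$. For small $g$, the potential thus stays strictly convex for all $k\le k_g$. No condensate occurs there, and $\xi<\infty$.

### 3. Scales $k\le k_g$, broken side

Let $\hat m_0^2\le-Lg^{1/2}$. At $k_g$, integrating (30) from the origin gives

$$
-\tfrac12k_g^2\rho\ \le\ V-V(0)\ \le\ P^+ .
$$

Since $\min P^+\le-g^2(\hat m_0^2)^2/C$, it follows that

$$
V_k(\phi)-\min V_k>\tfrac12k^2(R_k-\rho)\qquad\text{for all }\phi \tag{32}
$$

holds at $k=k_g$, with $R_{k_g}=(\hat m_0^2)^2/(CK^2)$. We show that (32) persists with $R_k=R_{k_g}-C_4(k_g-k)$.

At a first point of equality we have $\rho\le R_k$ and $H\geq-k^2/2$. Hence $\partial_\tau V(\phi)\geq-\langle G\rangle\geq-Ck^2$. At a global minimum $\phi_*$ of the same $V_k$, we have $\partial_\tau V(\phi_*)\le F\le Ck^4$. Therefore

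$$
\partial_\tau\Big[V(\phi)-V(\phi_*)-\tfrac12k^2(R_k-\rho)\Big]\geq\big(\tfrac12C_4-C\big)k^2>0
$$

for large $C_4$. To obtain a contradiction, choose $\phi_*$ as a limit point of the global minima at earlier $\tau$. Along this sequence, the backward difference quotient of $\min V_k$ tends to $\partial_\tau V(\phi_*)$. Since (32) holds at earlier $\tau$, the derivative above must be non-positive.

Thus (32) holds for all $k\le k_g$, and every global minimum has $\rho>R_k$. For large $L$ we have $R_k\geq R_{k_g}-C_4Kg>0$. Hence $\bar\sigma>0$ and $\xi=\infty$.

### 4. The two temperatures

By (18), $\hat m_0^2$ is a positive multiple of $T^2-T_0^2$. Parts 2 and 3 then give $T_{\rm crit}=T_0+O(g^{1/2})$.

Similarly, $\hat m_k^2$ is bounded below by a positive multiple of $T^2-T_1^2$, with equality at $k=2y_*T$. Parts 1 and 2 then give $T_{\rm pre}=T_1+O(g)$. This proves Theorem 2. ∎
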